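# Detours on the road network as passes in a rough landscape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Between points one kilometer apart, the length of the shortest route by road has a tail $P(L)\sim L^{-\alpha}$ with $\alpha\approx3$ on three continents. We derive this exponent for travel confined to the part of a rough landscape that lies below a threshold. In $D$ dimensions, we prove that a detour between points at distance $d$ exceeds $\ell$ with probability $(d/\ell)^D$, up to logarithmic factors, so that $\alpha=D+1$. The exponent does not depend on the roughness of the terrain, on anisotropic or non-Gaussian features added to it, or on speed limits. It follows from a sum rule for the heights of passes, and from a proof that shortest routes are not fractal at any threshold. Uncorrelated disorder gives a strictly heavier tail.

---

Roads, rivers and blood vessels form networks embedded in space, and much of their structure is imposed by the medium they cross [1]. A simple probe of this structure is the length $L$ of the shortest route between two points at straight-line distance $d$. For large $d$, it averages over many small obstacles. For small $d$, a large value of $L$ reveals an obstacle far bigger than $d$, such as a lake, a canyon or a ridge.

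Solon, Bunin, Chu and Kardar [2] measured both regimes. At large $d$ they compared routes with directed polymers, and attributed the large fluctuation exponents to long-range correlations. At $d=1$ km they found $P(L)\sim L^{-\alpha}$, with six fits for lengths and travel times all lying in $[2.89,3.10]$. They left this value unexplained, and built it into their polymer model through the distribution of the noise. Later studies of optimal paths in spatial networks [3,4] concern mainly the large-distance exponents, and we know of no derivation of $\alpha$.

Percolation poses a related problem. For nearby points in critical planar percolation, the corresponding exponent is $1+5/(4d_{\min})\approx2.11$, where $d_{\min}\approx1.13$ is the dimension of shortest paths [5]. For correlated landscapes, scaling arguments describe contour lines [6], and simulations indicate that $d_{\min}$ approaches one as correlations strengthen [7]. Rigorous bounds on path lengths are known for the planar Gaussian free field [8], and for the supercritical phase of smooth fields [9]. For smooth stationary planar fields, a disk of radius $R$ contains on average $O(R)$ saddles with four macroscopic arms [10]. The exponent $3$ requires the analogous count to be essentially bounded, and also requires control of path lengths at thresholds where a pass is barely open.

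Here we establish both properties for a large class of self-affine landscapes, and obtain $\alpha=3$ in the plane. The Supplementary Information (SI) contains complete proofs.

We begin with the model. Fix $D\ge2$ and $0<H<1$. The terrain is

$$f=G+V,\qquad \mathbb E\,[G(x)-G(y)]^2=\sigma^2|x-y|^{2H},\tag{1}$$

where $G$ is a fractional Brownian field on $\mathbb R^D$ with any amplitude $\sigma>0$. The field $V$ is continuous, independent of $G$, and has stationary increments with

$$\mathbb E\,|V(x)-V(y)|^p\le\big(A_0\,p\,|x-y|^H\big)^p\quad\text{for all }p\ge1.\tag{2}$$

It is otherwise arbitrary, so it may be non-Gaussian, anisotropic and much larger than $G$. Continental relief is often described by such fields, with $H\approx0.66$ [11].

Travel is possible in $U_t=\{f<t\}$. Let $L_t(x,y)$ be the infimum of the lengths of paths from $x$ to $y$ in $U_t$, with $L_t=\infty$ if there is none. We take $y=x+de$, with $e$ a uniformly random unit vector. The height of $x$ relative to the threshold varies widely across a continent, so we first study

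$$W_d(\ell)=\int_{-\infty}^{\infty}\mathbb P\big(\ell<L_t(x,y)<\infty\big)\,dt .\tag{3}$$

**Theorem 1.** *There is a constant $C=C(D,H,\sigma,A_0)$ such that, whenever $u=\ell/d\ge C$,*

$$(\log u)^{-C}\;\le\;\frac{W_d(\ell)}{d^H\,u^{-D}}\;\le\;(\log u)^{C}.\tag{4}$$

*If instead the threshold is fixed at $t=f(0)$, and $x$ is uniform in the shell $\Lambda\le|x|\le2\Lambda$ with $\Lambda\ge100\,\ell$, then $\mathbb P(\ell<L_t<\infty)$ obeys the same bounds with $d^H$ replaced by $(d/\Lambda)^H$.*

A detour requires $f(x)<t\le\max_{[x,y]}f$, so $W_d(d)\le Cd^H$. Equation (4) gives a lower bound of the same order. Among connected pairs that need a detour, the law of $L$ therefore satisfies

$$P(L>\ell\,|\,d)=\frac{W_d(\ell)}{W_d(d)}=\Big(\frac d\ell\Big)^{D+o(1)},\qquad \alpha=D+1.\tag{5}$$

In the plane, the mean length is of order $d$, moments of order below two are finite, and those of order above two are infinite. Now let the speed depend in any way on position and direction, between bounds $v_->0$ and $v_+<\infty$. The fastest travel time obeys $L/v_+\le T\le L/v_-$, so it has the same exponent, as observed in Ref. [2].

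The exponent has a simple origin. A long detour occurs when $x$ and $y$ lie in two large valleys, on either side of a barely closed pass. Let $m(f)$ be the threshold at which these valleys merge. Lowering the whole terrain by $s$ lowers $m$ by exactly $s$. We show that the responses to local excavations add up on average:

$$\sum_i\mathbb E\,\big[m(f)-m(f-s\varphi_i)\big]\simeq s,\qquad \sum_i\varphi_i=1,\tag{6}$$

where the $\varphi_i$ are bumps of width about $d$, and $s$ is about $d^H$. The $i$th term measures the range of thresholds for which patch $i$ is a bottleneck. A region of size $R$ holds $(R/d)^D$ patches, and we prove that it holds only a few large valleys. The weight per patch is thus $d^H(d/R)^D$. Equation (6) is a relative of Russo's formula and Kesten's scaling relation [12]. That sweeping a control parameter can produce power laws was stressed by Sornette [13].

This argument gives the extent $R$ of a detour. To convert extent into length, we show that $d_{\min}=1$ simultaneously for all thresholds.

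**Theorem 2.** *There is $c>0$ such that, for all $R>0$ and all large $K$, the following has probability at least $1-e^{-K^c}$. For every $t$, all points $x,y$ joined by a path in $U_t\cap B(0,R)$ satisfy $L_t(x,y)\le KR$.*

For comparison, give the bonds of $\mathbb Z^2$ independent uniform heights in $[0,1]$, and let those below $t$ be open. Define $W(\ell)$ as in Eq. (3), with $t\in[0,1]$ and $x,y$ neighbors.

**Theorem 3.** *For independent bonds, $W(\ell)\ge c\,\ell^{-2+\theta}$ for some $c,\theta>0$ and all large $\ell$.*

Averaging over thresholds therefore does not by itself produce $\alpha=3$. The counting argument suggests the general relation $\alpha=1+D/d_{\min}$, which we have not proved beyond Theorem 1. It would give $2.77$ for independent bonds, outside the measured range. For stationary disorder with correlations decaying as $r^{-0.5}$ to $r^{-0.2}$, like the road density in Ref. [2], the fitted values of $d_{\min}$ in Ref. [7] would give $2.92$ to $2.97$.

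In summary, the short-distance exponent of Ref. [2] is an exact and universal property of rough terrain, and its value is the dimension of space plus one. Theorem 1 also makes a testable prediction: at fixed large $\ell$, the fraction of pairs with $L>\ell$ grows as $d^{2+H}$, up to logarithms. The model is an idealization in which roads fill the passable region. We have not compared it with new data, and it does not address the large-distance exponents $\beta$ and $\zeta$. It remains open whether the logarithms in Eq. (4) can be removed, which would show that the variance of $L$ diverges in the plane.

## Supplementary Information

### A. Conventions and Gaussian tools

The constants $c,C$ may change from line to line. Our hypotheses are preserved, with the same constants, by $f\mapsto r^{-H}f(w+r\,\cdot)$. All events are unchanged when a constant is added to $f$ and $t$, so we work modulo constants. An event is *overwhelming* if it fails with probability at most $e^{-K^c}$ for all large $K$.

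We use standard facts about $G$ [15]; Ref. [16] applies similar shifts in percolation. A smooth compactly supported function $h$ has Cameron–Martin norm given by $\|h\|^2=\text{const}\int|q|^{D+2H}|\hat h(q)|^2dq$. Suppose its support has volume $v$, and its derivatives of order $j\le D$ are $O(aw^{-j})$. Since $|wq|^{D+2H}\le1+|wq|^{2D}$,

$$\|h\|^2\le C a^2\,v\,w^{-D-2H}.\tag{S1}$$

In particular, a bump of unit height and width $\rho$ has norm at most $C\rho^{-H}$.

For a centered Gaussian variable $Z_h$ of variance $\|h\|^2$, the Cameron–Martin formula reads

$$\mathbb E\,F(f-h)=\mathbb E\big[F(f)\,e^{-Z_h-\|h\|^2/2}\big].\tag{S2}$$

Given linearly independent bumps $\psi_1,\dots,\psi_n$, Gaussian regression gives

$$f=g+\sum_i\xi_i\psi_i .\tag{S3}$$

Here $\xi$ is centered Gaussian and independent of $g$, and its covariance is the inverse of the Gram matrix of the $\psi_i$. By Hadamard's inequality, its density is at most $\prod_i\|\psi_i\|$.

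### B. Long valleys are wide

Fix a point $a$, a radius $\rho$ and a depth $\delta=\varepsilon\rho^H$. Let $I(a)$ be the set of levels $t>f(a)$ for which the path component of $a$ in $U_t\cap\bar B(a,\rho)$

- reaches $\partial B(a,\rho)$, and
- has $f\ge t-\delta$ throughout.

The first condition is increasing in $t$ and the second is decreasing. Hence $I(a)$ is an interval, contained in $(f(a),f(a)+\delta]$.

**Lemma 1.** $\mathbb E|I(a)|\le C\delta\exp\big(-c\,\varepsilon^{-2/(D+2)}\big)$.

*Proof.* We may assume that $\varepsilon$ is small. Put $J=\lfloor\varepsilon^{-2/(D+2)}\rfloor$ and $\rho_j=\frac\rho2(1+j/J)$ for $0\le j\le J$. Fix $v\in(0,\delta]$ and set $t=f(a)+v$. Let $E_j$ be the event that both conditions hold with $\rho_j$ in place of $\rho$, and let $p_j=\mathbb P(E_j)$. Then $E_{j+1}\subset E_j$.

Take $h_j\ge0$ supported in the shell between radii $\rho_j$ and $\rho_{j+1}$, and equal to $\delta$ on its middle sphere. By (S1), we can arrange $\|h_j\|^2\le C\varepsilon^2J^{D+1}\le C/J$.

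Suppose $f\in E_{j+1}$. Adding $h_j$ changes nothing within radius $\rho_j$, so $f+h_j\in E_j$. It can only shrink the component within radius $\rho_{j+1}$. Since $f\ge t-\delta$ on that component, it removes all its points on the middle sphere. Thus $f+h_j\in E_j\setminus E_{j+1}$.

We have $\mathbb P(Z_{h_j}>1)\le e^{-cJ}$, so (S2) gives

$$p_j-p_{j+1}\ge\mathbb P(f-h_j\in E_{j+1})\ge e^{-2}\big(p_{j+1}-e^{-cJ}\big).$$

Iteration yields $p_J\le e^{-cJ}+(1+e^{-2})^{-J}$. Now integrate over $v$. ∎

Fix $\eta\in(0,H/2]$, to be chosen in Sec. C. Put $k(r)=Kr^{-\eta}$ and $b=5/H$.

**Lemma 2.** *The following event is overwhelming.*

*(a) $|f(x)-f(y)|\le k(r)\,r^H$ whenever $x,y\in B(0,10)$ and $|x-y|\le r\le1$.*

*(b) For all $t$, $r\le1$ and $z\in B(0,3)$: if $z$ is joined in $U_t$ to $\partial B(z,r)$, then its component in $U_t\cap B(z,r)$ contains a ball of radius $r\,k(r)^{-b}$.*

*Proof.* The increments of $f$ have exponential tails, so (a) follows from Kolmogorov's dyadic chaining. Assume that (a) holds.

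First consider radii that are negative powers of $16$. Put $\delta_r=r^H/k(r)$ and $\lambda_r=r\,k(r)^{-4/H}$. For $z\in U_t$, call $(z,r)$ *shallow* if $f\ge t-\delta_r$ on the component of $z$ in $U_t\cap B(z,r)$. Otherwise this component contains a point $w$ with $f(w)<t-\delta_r$. Since $k(\lambda_r)\lambda_r^H\le\delta_r$, part (a) then gives $B(w,\lambda_r)\subset U_t$.

Suppose a path $\gamma\subset U_t\cap\bar B(z,r)$ joins $z$ to $\partial B(z,r)$, and $(z,r)$ is shallow. Among the shallow pairs $(z',r')$ with $z'\in\gamma$ and $r'\le r$, choose one with the smallest $r'$. It exists because $t-f$ has a positive minimum on $\gamma$.

As $\gamma$ has diameter at least $r$, we can follow it from $z'$ to a first point $z''$ at distance $r'/2$. Put $\rho=r'/16$. Neither $(z',\rho)$ nor $(z'',\rho)$ is shallow. So $z'$ and $z''$ are joined in $U_t$, within distance $2\rho$, to points $a_1$ and $a_2$ of the lattice of mesh $\lambda_\rho/\sqrt D$. These satisfy $|a_1-a_2|\ge4\rho$ and $\bar B(a_i,\rho)\subset B(z',r')$. Both lie in the shallow component of $z'$. Hence $t\in I(a_1)\cap I(a_2)$, where the intervals are defined with radius $\rho$ and depth $\delta_{r'}$.

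Fix such $a_1,a_2$. Apply (S3) with one bump $\psi$, equal to one on $\bar B(a_1,\rho)$ and supported in $B(a_1,2\rho)$. Given $g$, the variable $\xi$ translates $I(a_1)$ and leaves $I(a_2)$ fixed. By Lemma 1,

$$\mathbb P\big(I(a_1)\cap I(a_2)\ne\emptyset\big)\le\|\psi\|\,\mathbb E\big(|I(a_1)|+|I(a_2)|\big)\le Ce^{-c\,k(r')^{2/(D+2)}} .$$

There are at most $(K/r')^C$ lattice pairs at scale $r'$. The sum over pairs and scales is at most $e^{-K^c}$. Outside this event, $(z,r)$ cannot be shallow, whatever the value of $t$.

For general $r$, use the power $\hat r$ of $16$ in $(r/32,r/2]$. The resulting ball lies in $B(z,r)$, and $\lambda_{\hat r}\ge r\,k(r)^{-b}$ for large $K$. ∎

### C. Length of routes: proof of Theorem 2

By scaling, take $R=1/2$. Define

$$A_1=12bD+5,\quad A_2=2D(A_1+3b)+1,\quad A_3=\frac{A_2+2}{H},\quad A_4=A_2+DA_3,$$

and choose $\eta=1/(4A_4)$. At scale $r\le1$, write $k=k(r)$ and

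$$\rho=rk^{-A_1},\qquad\lambda=\rho k^{-3b},\qquad\delta=\rho^Hk^{-A_2},\qquad\mu=\rho k^{-A_3}.$$

Then $k(\rho)\le k^2$ and $k(\mu)\le k^2$, so that $k(\mu)\mu^H\le\delta$. We use the scales $r_0=1$ and $r_{j+1}=8\rho(r_j)\le r_j/2$.

*Few passes have nearly the same height.* A *link* at scale $r$ is an ordered pair $(a,a')$ in $\lambda\mathbb Z^D\cap B(0,4)$ with $|a-a'|<4\rho$. Its *height* is the infimum of the levels $t$ at which $a$ and $a'$ are joined in $U_t\cap B(a,4\rho)$. At most $C(r/\lambda)^{2D}=Ck^{A_2-1}$ links start in any ball of radius $4r$.

Let $n=\lceil k\rceil$. Consider links numbered $0,\dots,n$ whose starting points $a_i$ have mutual distances between $16\rho$ and $4r$. For $1\le i\le n$, take $\psi_i$ equal to one on $B(a_i,4\rho)$ and supported in $B(a_i,8\rho)$. In (S3), $\xi_i$ shifts the height of link $i$ and of no other link in the family. So all the heights are within $\delta$ of that of link $0$ with probability at most $(C\delta\rho^{-H})^n=(Ck^{-A_2})^n$.

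Summing over families gives at most $C\lambda^{-2D}(C/k)^n\le C\lambda^{-2D}2^{-k}$. The sum over the scales $r_j$ is at most $e^{-K^c}$. From now on, assume that no such coincidence occurs and that the event of Lemma 2 holds.

Call a link *tight* at level $t$ if its height is in $[t-\delta,t]$. Among the tight links starting in a ball of radius $2r$, a maximal family with $16\rho$-separated starting points has at most $n$ members. The number $M$ of tight links starting in that ball is therefore at most $Cn(\rho/\lambda)^{2D}$. For large $K$ and every $t$, this gives

$$M+2\le k^{6bD+2}\le(r/8\rho)^{1/2}.\tag{S4}$$

*One refinement step.* An *$r$-gap* is a pair of points joined by a path $\gamma\subset U_t$ of diameter at most $r$. Suppose $\gamma\subset B(0,2)$. We claim that its ends can be connected by a chain made of

- paths in $U_t$ of total length at most $rk^{A_4}$, and
- at most $(r/8\rho)^{1/2}$ gaps of size $8\rho$, whose paths lie within $8\rho$ of $\gamma$.

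If $\gamma$ has diameter at most $8\rho$, there is nothing to prove. Otherwise cut $\gamma$ into arcs of diameter at most $\rho$. By Lemma 2(b), each division point, including the two ends, is joined in $U_t$ within distance $\rho$ to a point of $\lambda\mathbb Z^D$. Consecutive lattice points form links $(a,a')$ that are joined in $U_t\cap B(a,4\rho)$. Erase loops from this sequence, so that no link is repeated.

The two end pieces and the tight links are $8\rho$-gaps, and (S4) bounds their number. Every other link is joined by a path in $U_{t-\delta}\cap B(a,4\rho)$. By Lemma 2(a), the $\mu$-neighborhood of that path lies in $U_t$. Following distinct grid cubes of diameter $\mu$ that meet the path gives a route in $U_t$ of length at most $C\mu(\rho/\mu)^D$. There are at most $Ck^{A_2-1}$ such links, so their total length is at most $rk^{A_4}$. This proves the claim.

*Iteration.* Let $x,y$ be joined in $U_t\cap B(0,1/2)$. By compactness, the same path lies in $U_{t'}$ for some $t'<t$. Apply the refinement repeatedly at level $t'$, starting from this $1$-gap. All gap paths stay in $B(0,2)$, since $\sum_{j\ge1}r_j\le1$.

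After $j$ steps, at most $r_j^{-1/2}$ gaps of size $r_j$ remain. The total length of the paths constructed is at most

$$\sum_i r_i^{-1/2}\,r_i\,k(r_i)^{A_4}=K^{A_4}\sum_i r_i^{1/4}\le CK^{A_4}.$$

Close the remaining gaps with straight segments, of total length at most one. On these, $f<t'+Kr_j^{H-\eta}$, which is less than $t$ for large $j$. Hence $L_t(x,y)\le CK^{A_4}$. Renaming $K$ proves Theorem 2. ∎

### D. The sum rule

Let $m$ be a real functional of the restriction of $f$ to a bounded set $Q$. Assume that it is nondecreasing, and that $m(f+a)=m(f)+a$ for constants $a$. Let $\varphi_i\ge0$ be at most $N$ smooth compactly supported functions with sum one on $Q$. Put

$$\Delta_i=m(f)-m(f-s\varphi_i)\in[0,s].$$

**Lemma 3.** *Suppose $N$ is large and $s\|\varphi_i\|\le(\log N)^{-2}$ for all $i$. Then $\mathbb E\sum_i\Delta_i\le2s$. Moreover,*

$$\mathbb E\Big[\mathbf 1_{\mathcal A'}\sum_i\Delta_i\Big]\ge s\Big(\mathbb P(\mathcal A)-\frac C{\log N}\Big)$$

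*for any events $\mathcal A,\mathcal A'$ such that $f\in\mathcal A'$ whenever $f-v\varphi_i\in\mathcal A$ for some $i$ and some $v\in[0,s]$.*

*Proof.* The map $w\mapsto m(f+\sum_iw_i\varphi_i)$ is Lipschitz. By Rademacher's theorem, Fubini's theorem and (S2), it is almost surely differentiable at $w=0$. Its partial derivatives $\partial_im$ are nonnegative and sum to one. Also $\Delta_i=\int_0^s\partial_im(f-v\varphi_i)\,dv$.

Let $Y_i=\exp(-vZ_{\varphi_i}-v^2\|\varphi_i\|^2/2)$. By (S2),

$$\sum_i\mathbb E\big[(\mathbf 1_{\mathcal A}\,\partial_im)(f-v\varphi_i)\big]=\mathbb E\Big[\mathbf 1_{\mathcal A}\sum_iY_i\,\partial_im\Big].$$

The right side differs from $\mathbb P(\mathcal A)$ by at most $\mathbb E\max_i|Y_i-1|$. Outside an event of probability $2Ne^{-(\log N)^2/2}$, all $|vZ_{\varphi_i}|$ are at most $1/\log N$. Since $\mathbb E\max_iY_i^2\le CN$, the Cauchy–Schwarz inequality gives $\mathbb E\max_i|Y_i-1|\le C/\log N$.

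Integrating over $v$ proves the second claim. Taking $\mathcal A$ to be the whole space proves the first. ∎

### E. The tail: proof of Theorem 1

By scaling, take $d=1$, with $\ell$ large. Put $N=\ell^{D+1}$ and $K=(\log\ell)^{C_1}$. Choose $C_1\ge3$ so large that each overwhelming event above fails with probability at most $\ell^{-10D}$.

We use partitions of unity $\varphi_i(z)=\varphi(z/\rho-i)$, $i\in\mathbb Z^D$, where $\varphi\ge0$ is smooth and supported in $(-1,1)^D$. We keep only the functions whose support meets the domain $Q$ in use.

*Upper bound.* Call $(x,y,t)$ *separated* if $L_t(x,y)>\ell$ and each of $x,y$ is joined in $U_t\cap\bar B(x,\ell)$ either to the other point or to $\partial B(x,\ell)$. This depends only on $f$ in $\bar B(x,\ell)$, and it holds whenever $\ell<L_t<\infty$.

Put $R=\ell/(2K)$ and $Q=B(0,2R)$. Let $\mathcal G$ be the event that

- the conclusion of Theorem 2 holds in $Q$,
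- Lemma 2(b) holds after rescaling lengths by $R$, and
- $|f(z)-f(z')|\le K$ for all $z,z'\in Q$ with $|z-z'|\le1$.

A union bound gives $\mathbb P(\mathcal G^c)\le C\ell^{-9D}$.

Assume $\mathcal G$, and let $(x,y,t)$ be separated, with $x\in B(0,R/2)$ and $y=x+e$. The two points are not joined in $U_t\cap Q$, for otherwise $L_t\le2KR=\ell$. So each is joined to $\partial Q$. By Lemma 2(b), they are joined in $U_t\cap Q$ to points $a$ and $a'$ of the lattice of mesh $RK^{-b}/\sqrt D$. There are at most $K^C$ such lattice pairs in $Q$.

Let $m_{aa'}$ be the infimum of the levels at which $a$ and $a'$ are joined within $Q$. Then $t\le m_{aa'}(f)$.

Take $\rho=K^{2/H}$ and $s=2^{D+1}K$. Then $s\|\varphi_i\|\le C/K$, so Lemma 3 applies. Some $\varphi_i$ is at least $2^{-D}$ at $x$, and hence at least $2^{-D-1}$ on the segment $[x,y]$. On that segment $f-s\varphi_i<t$, so $m_{aa'}(f-s\varphi_i)\le t$. Therefore

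$$\mathbf 1_{\mathcal G}\int_{B(0,R/2)}\!dx\int de\int dt\;\mathbf 1\{\text{separated}\}\le C\rho^D\sum_{a,a'}\sum_i\Delta_i^{aa'} .$$

By Lemma 3, the right side has expectation at most $K^C$.

Off $\mathcal G$, the $t$-integral is at most the oscillation of $f$ on $[x,y]$, which has bounded second moment. This part contributes at most $CR^D\,\mathbb P(\mathcal G^c)^{1/2}\le1$. By stationarity of the increments,

$$W_1(\ell)\le\int\mathbb P(\text{separated})\,dt\le K^C\ell^{-D}.\tag{S5}$$

*Lower bound.* Now put $R=3\ell$. Let $\Gamma$ be the circle of radius $2R$ about the origin in the $(z_1,z_2)$-plane, and let $Q$ be its open $R$-neighborhood. A loop *winds* if its winding number about the axis $\{z_1=z_2=0\}$ is nonzero. Define

$$m(f)=\inf\{t:\ U_t\cap Q\text{ contains a winding loop}\}\le\max_\Gamma f .$$

Choose $\rho$ to be a small constant, so that each $\varphi_i$ is supported inside a closed ball $S_i$ of radius $1/100$. Take $s=1/K$, so that Lemma 3 applies, with the events

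$$\mathcal A=\Big\{\max_\Gamma f+1<\min_{\partial Q}f\Big\},\qquad\mathcal A'=\Big\{\max_\Gamma f<\min_{\partial Q}f\Big\}.$$

We first check that $\mathbb P(\mathcal A)\ge c$. For a large constant $M$, the oscillation of $f$ on $\bar Q$ is at most $MR^H$ with probability at least $1/2$. Choose $h$ equal to $(M+2)R^H$ on $\Gamma$ and zero on $\partial Q$, with $\|h\|\le C$. Then (S2) and the Cauchy–Schwarz inequality give

$$\tfrac12\le\mathbb P(f-h\in\mathcal A)\le\mathbb P(\mathcal A)^{1/2}e^{\|h\|^2/2}.$$

Let $\mathcal G$ now be the event that Lemma 2(b), at unit scale, holds for all $z\in B(0,4R)$. Again $\mathbb P(\mathcal G^c)\le C\ell^{-9D}$. Assume $\mathcal G\cap\mathcal A'$, and fix $i$ and $t$ with

$$m(f-s\varphi_i)<t<m(f).$$

Then $U_t$ does not meet $\partial Q$, and $U_t\cap Q$ contains no winding loop.

The lowered terrain does have a polygonal winding loop in $Q$ below level $t$, and this loop must meet $S_i$. Split it into arcs inside $S_i$ and excursions outside. Since $S_i$ is convex and misses the axis, the winding number is the sum of those of the excursions, each closed by its chord. So some excursion $\gamma$ winds when closed by its chord. It lies in $U_t\cap Q$, has diameter at least $R$, and has ends $x',y'\in\partial S_i$.

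By Lemma 2(b), $x'$ is joined in $U_t\cap B(x',1/10)$ to a ball $B(p,\lambda_1)$ with $\lambda_1\ge K^{-C}$. Follow $\gamma$ from $y'$ to the first point $z$ with $|z-p|=1$. By Lemma 2(b) again, $z$ is joined in $U_t\cap B(z,\lambda_1/4)$ to a ball $B(p',\lambda_2)$ with $\lambda_2\ge K^{-C}$.

Take any $y\in B(p',\lambda_2)$, and any unit vector $e$ within $\lambda_1/2$ of $(y-p)/|y-p|$. Then $x=y-e$ lies in $B(p,\lambda_1)$. These pairs $(x,e)$ have measure at least $c\lambda_2^D\lambda_1^{D-1}\ge K^{-C}$. Each such $x$ and $y$ are joined in $U_t\cap Q$ through $\gamma$.

We claim that $L_t(x,y)>\ell$. Otherwise, going from $x'$ to $x$, then to $y$ and then to $y'$ gives a path in $U_t\cap B(x',\ell+3)$. This ball misses the axis, so the path is homotopic to the chord. The path stays in $Q$, because $U_t$ avoids $\partial Q$. Together with $\gamma$, it forms a winding loop in $U_t\cap Q$, which is a contradiction.

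Each $x$ above is within distance one of $S_i$, so a triple $(x,e,t)$ arises from at most $C$ indices $i$. Hence

$$\int_Qdx\int de\int dt\;\mathbf 1\{L_t>\ell,\ x,y\text{ joined in }U_t\cap Q\}\ \ge\ K^{-C}\,\mathbf 1_{\mathcal G\cap\mathcal A'}\sum_i\Delta_i.\tag{S6}$$

Omitting $\mathbf 1_{\mathcal G}$ changes the expectation of the sum by at most $Ns\,\mathbb P(\mathcal G^c)=o(s)$. By Lemma 3, the right side of (S6) has expectation at least $K^{-C}$. Dividing by the volume of $Q$ gives $W_1(\ell)\ge K^{-C}\ell^{-D}$. With (S5), this proves Eq. (4).

*Fixed threshold.* Let $\psi(z)=\psi_0(z/\Lambda)$ equal one at the origin and be supported in $B(0,\Lambda/2)$. Write $f=g+\xi\psi$ as in (S3). The standard deviation of $\xi$ is $1/\|\psi\|$, a constant multiple of $\Lambda^H$. Near the shell we have $f=g$, while the threshold is $g(0)+\xi$.

Being separated at a given level depends only on $g$. Integrating over $\xi$ and using (S5) gives the upper bound $\Lambda^{-H}K^C\ell^{-D}$.

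For the lower bound, the shell contains $c(\Lambda/R)^D$ disjoint balls of radius $4R$. Carry out the preceding construction in each of them. Add to $\mathcal A$ the condition $\sup_Q|g-g(0)|\le M'\Lambda^H$, with $M'$ a constant large enough to keep $\mathbb P(\mathcal A)\ge c$. Subtracting $v\varphi_i$ from $f$ changes $g$ by at most $s(1+\|\varphi_i\|/\|\psi\|)\le C\Lambda^H$. So we may add the same condition to $\mathcal A'$, with $M'+C$ in place of $M'$.

All the levels used in (S6) then satisfy $|t-g(0)|\le C\Lambda^H$. In this range, the density of $\xi$ at $t-g(0)$ is at least $c\Lambda^{-H}$. The triples counted depend only on $g$. Each ball thus contributes an expected measure of at least $\Lambda^{-H}K^{-C}$ of pairs $(x,e)$. Summing over the balls and dividing by the volume of the shell completes the proof. ∎

### F. Independent bonds: proof of Theorem 3

We use two known facts about bond percolation on $\mathbb Z^2$ at $t=1/2$.

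- A square annulus of fixed aspect ratio contains an open circuit around its center with probability bounded below. The same holds for a closed dual circuit [17].
- For some $\theta'>0$, with probability tending to one, every open path of diameter at least $R$ in $[-4R,4R]^2$ has more than $\ell=R^{1+\theta'}$ steps [14].

Consider the three annuli between the boxes of radii $R,2R,3R,4R$. With probability at least $c$, the middle one contains an open circuit, the other two contain closed dual circuits, and the length bound holds. The open cluster of the circuit is then confined between radii $R$ and $4R$.

Add the bonds of this cluster in order of height, and let $e$ be the first to complete a loop around the origin. At the level equal to the height of $e$, its ends are joined without $e$. Every open path between them closes with $e$ into a winding loop, since otherwise a winding loop would have existed earlier. Each such path has diameter at least $R$, and so has more than $\ell$ steps.

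Let $L_t^e$ be the distance between the ends of a bond $e$ when $e$ is deleted. It is independent of the height of $e$. A union bound over the $O(R^2)$ bonds gives

$$CR^2\int_0^{1/2}\mathbb P(\ell<L^e_t<\infty)\,dt\ge c .$$

Finally, $\mathbb P(\ell<L_t<\infty)=(1-t)\,\mathbb P(\ell<L_t^e<\infty)$. Hence $W(\ell)\ge c\,\ell^{-2/(1+\theta')}$. ∎
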